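\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Lipschitz extensions with uniformly convex targets]{Lipschitz extensions to finitely many points with uniformly convex targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Lipschitz map from an $n$-point subset of a $p$-uniformly smooth space into a $q$-uniformly convex space extends with a loss of order $(\log n)^{1/p-1/q}$. The same bound holds for extensions to $n$ additional points, and for $p=1$ the source may be any metric space. In particular, the general bound of Lee and Naor improves by a power of $\log n$ for every superreflexive target. Our extensions stay close to the given values, and among extensions with this property the bound is sharp. Without this restriction, we improve the known lower bound for maps from Hilbert space into $\ell_q$. The main tool is a square function inequality for martingales whose limit takes few values.
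\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cost of extending a Lipschitz map depends on the geometry of both the source and the target. Ball's theorem \cite{Ball}, together with the work of Naor, Peres, Schramm and Sheffield \cite{NPSS}, shows that the cost is bounded if the source is $2$-uniformly smooth and the target is $2$-uniformly convex. Bounded extension from Hilbert space into $\ell_1$ was established recently \cite{Naor26,OpenAI}. For most other pairs of classical spaces the cost is unbounded, and one asks how it grows with the number of points involved.

Let $X$ be a metric space, $S\subset X$ a subset and $E$ a Banach space. We write $e(X,S;E)$ for the infimum of all $L$ such that every $1$-Lipschitz map $S\to E$ is the restriction of an $L$-Lipschitz map $X\to E$. As in \cite{Basso}, we put
\begin{align*}
e_n(X,E)&:=\sup\{e(X,S;E): S\subset X,\ \abs{S}\le n\},\\
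e^m(X,E)&:=\sup\{e(S\cup T,S;E): S,T\subset X,\ S\text{ closed},\ \abs{T}\le m\}.
\end{align*}
Mendel and Naor \cite[Claim 1]{MN17} observed that
\begin{equation}\label{eq:MN}
e^m(X,E)\le e_m(X,E)+2.
\end{equation}

\begin{question}\label{q:main}
How does the growth of $e_n(X,E)$ and $e^m(X,E)$ depend on the smoothness of $X$ and the convexity of $E$?
\end{question}

For Hilbert space targets, Johnson and Lindenstrauss \cite{JL} proved $e_n(X,\ell_2)\lesssim\sqrt{\log n}$ for all $X$, and Marcus and Pisier \cite{MP} obtained $(\log n)^{1/p-1/2}$ for $X=L_p$, $1<p<2$. For arbitrary targets, Johnson, Lindenstrauss and Schechtman \cite{JLS} proved the bound $\log n$. Lee and Naor \cite{LN} improved it to $\log n/\log\log n$, and to $(\log n)^{1/p}$ for $X=L_p$, $1<p\le2$. Naor and Ren \cite{NRen} obtained $\sqrt{\log n}$ for $X=L_p$, $2<p<\infty$. To our knowledge, no published estimate takes advantage of convexity of power type $q>2$ in the target. For instance, the best published bound for $e_n(\ell_2,\ell_q)$ is the bound $\sqrt{\log n}$ that holds for every target; see the survey in \cite[Section 1.3]{NR}.

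Recall that a Banach space is \emph{$p$-uniformly smooth}, respectively \emph{$q$-uniformly convex}, if for some $c>0$ and all $x,y$,
\[
\frac{\norm{x+y}^p+\norm{x-y}^p}{2}\le\norm{x}^p+c^p\norm{y}^p,
\quad\text{resp.}\quad
\norm{x}^q+\frac{\norm{y}^q}{c^q}\le\frac{\norm{x+y}^q+\norm{x-y}^q}{2}.
\]
Every Banach space is $1$-uniformly smooth, and we regard every Banach space as $\infty$-uniformly convex. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1\le p\le2\le q\le\infty$. Let $X$ be a $p$-uniformly smooth Banach space, or any metric space if $p=1$, and let $E$ be a $q$-uniformly convex Banach space. If $n\ge2$, $S\subset X$ has at most $n$ points and $f\colon S\to E$ is $1$-Lipschitz, then $f$ has an extension $F\colon X\to\conv(f(S))$ such that
\begin{equation}\label{eq:main}
\Lip(F)\le C(\log n)^{\frac1p-\frac1q}
\end{equation}
and
\begin{equation}\label{eq:close}
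\norm{F(x)-f(s)}\le3\,d(x,s)\qquad\text{for all }x\in X,\ s\in S.
\end{equation}
The constant $C$ depends only on $p$, $q$ and the smoothness and convexity constants. In particular, $e_n(X,E)$ and $e^n(X,E)$ are $O((\log n)^{1/p-1/q})$.
\end{theorem}

The case $p=q=2$ recovers the theorem of \cite{Ball,NPSS} for finite sets. The theorem also contains the results of \cite{JL,MP,JLS,NRen} quoted above and the $L_p$ estimate of \cite{LN}. For $p=1$ and $q=\infty$ it is weaker than the general bound of \cite{LN} by the factor $\log\log n$. For every finite $q$ it gains a power of $\log n$. Since every superreflexive space has an equivalent $q$-uniformly convex norm for some $q<\infty$ \cite{Pisier}, each such space $E$ admits an $\varepsilon>0$ with
\[
e_n(X,E)\lesssim_E(\log n)^{1-\varepsilon}\quad\text{for all metric spaces }X,
\qquad e_n(\ell_2,E)\lesssim_E(\log n)^{\frac12-\varepsilon}.
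\]
The exponent $1/p-1/q$ is the one in the linear extension theorem of K\"onig, Retherford and Tomczak-Jaegermann \cite{KRT}, with $\log n$ in the role of the dimension. Naor and Rabani \cite[Section 1.2]{NR} proposed a nonlinear version of that theorem in terms of the dimension of the target. Theorem \ref{thm:main} places no restriction on this dimension.

Among extensions that satisfy a condition like \eqref{eq:close}, the estimate \eqref{eq:main} is optimal up to the constant.

\begin{theorem}\label{thm:lower}
Let $1\le p\le2\le q<\infty$, $A\ge1$ and $n\ge2$. There are sets $S\subset V\subset\ell_p$ with $\abs{V}\le n$ and a $1$-Lipschitz map $f\colon S\to\ell_q$ with the following property. Every extension $F\colon V\to\ell_q$ of $f$ with $\norm{F(x)-f(s)}\le A\norm{x-s}$ for all $x\in V$, $s\in S$ satisfies
\begin{equation}\label{eq:lower1}
\Lip(F)\gtrsim_q\Big(\frac{\log n}{A^2}\Big)^{\frac1p-\frac1q}.
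\end{equation}
Moreover,
\begin{equation}\label{eq:lower2}
\min\{e_n(\ell_p,\ell_q),\,e^n(\ell_p,\ell_q)\}\gtrsim_q(\log n)^{\frac{q-p}{pq+2q-2p}}.
\end{equation}
\end{theorem}

For $q>2$ the exponent in the last estimate exceeds the exponent $(q-p)/q^2$ due to Naor \cite{Naor01}, cf.\ \cite[Section 1.3]{NR}. For $p=2$ it tends to $1/4$ as $q\to\infty$. This is the exponent that Mendel and Naor \cite{MN13} obtained for general Banach targets.

Our answer to Question \ref{q:main} is incomplete in two respects. First, suppose that \eqref{eq:close} is not required. Then the exponent $1/p-1/q$ is still optimal for $q=2$ by \cite{JL}, but we do not determine the optimal exponent for $q>2$. Second, we do not improve the upper bound for arbitrary Banach targets.

Theorem \ref{thm:main} rests on an inequality for martingales. Let $\kappa_n(E)$ be the least $\kappa$ such that
\begin{equation}\label{eq:kappa}
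\E\sum_{t=1}^T\norm{M_t-M_{t-1}}^2\le\kappa^2\,\E\norm{\xi}^2,\qquad M_t:=\E[\xi\mid\cF_t],
\end{equation}
whenever $\cF_0\subset\dots\subset\cF_T$ are finite $\sigma$-algebras and $\xi$ is an $E$-valued random variable that takes at most $n$ values. The length $T$ is not restricted.

\begin{theorem}\label{thm:mart}
Let $2\le q\le\infty$ and let $E$ be $q$-uniformly convex. Then $\kappa_n(E)\le C(\log n)^{1/2-1/q}$ for all $n\ge2$, where $C$ depends only on $q$ and the convexity constant.
\end{theorem}

Sums of $\log_2 n$ independent signs in $\ell_q$ show that this is sharp. H\"older's inequality only gives $T^{1/2-1/q}$, and the point is that the length can be replaced by the entropy. We shall prove that
\begin{equation}\label{eq:product}
e_n(X,E)\le3\,\kappa_n(X^*)\,\kappa_n(E)
\end{equation}
for all non-zero Banach spaces $X$ and $E$, so Theorem \ref{thm:mart} is used once for the target and once for the dual of the source.

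Several ingredients have predecessors. The reduction to weighted energies is Ball's \cite{Ball}. We test it on the harmonic extension, as Basso does in \cite{Basso}; an inequality for M-matrices there yields the loss $\sqrt{m+1}$ for Hilbert sources and $m$ added points. Our treatment of the source is a dual form of the forward--backward martingale decomposition of \cite{NPSS}. For $q=\infty$, Theorem \ref{thm:mart} is essentially the classical entropy bound for martingales of probability measures, cf.\ \cite{Neyman}. Entropy plays a similar role in the localization of electrical flows \cite{SRS}. The partitions in Section \ref{sec:mart} are related to the decompositions of measures in \cite{Eldan}, and the use of martingale inequalities to bound a number of successive splittings is familiar from online learning \cite{RST}.

In Section \ref{sec:app} we apply the main results to classical spaces and to doubling subsets. Theorem \ref{thm:lower} is proved in Section \ref{sec:cube}. Section \ref{sec:energy} bounds the energy of harmonic extensions, and Section \ref{sec:mart} establishes Theorem \ref{thm:mart}. These two sections are combined in Section \ref{sec:proof}. Throughout, $a\lesssim b$ means $a\le Cb$, and subscripts indicate on what $C$ may depend.

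\section{Classical spaces and doubling subsets}\label{sec:app}

For $1<r<\infty$, the space $L_r$ and the Schatten class $S_r$ are $\min\{r,2\}$-uniformly smooth and $\max\{r,2\}$-uniformly convex \cite{BCL}. Both contain $\ell_2$ isometrically, and both contain a $1$-complemented copy of $\ell_r$. Thus Theorems \ref{thm:main} and \ref{thm:lower} give the following.

\begin{corollary}
Let $2\le r<\infty$ and $2<q<\infty$. If $X\in\{L_r,S_r\}$ and $E\in\{L_q,S_q\}$, then for all $n\ge2$,
\[
(\log n)^{\frac{q-2}{4(q-1)}}\lesssim_q e_n(X,E)\lesssim_{r,q}(\log n)^{\frac{q-2}{2q}},
\]
and the same bounds hold for $e^n(X,E)$.
\end{corollary}

The ratio of the two exponents is less than $2$ and tends to $1$ as $q\to2$.

Standard partitions of unity, as in \cite{JLS,LN}, carry Theorem \ref{thm:main} over to infinite sets.

\begin{corollary}
Let $X,E,p,q$ be as in Theorem \ref{thm:main} and let $D\ge2$. Let $S\subset X$ be a closed set in which every ball can be covered by $2^D$ balls of half the radius. Then
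\[
e(X,S;E)\lesssim_{X,E}(D\log D)^{\frac1p-\frac1q}.
\]
In particular, $e(\ell_2^d,S;E)\lesssim_E(d\log d)^{1/2-1/q}$ for all $d\ge2$ and all $S\subset\ell_2^d$.
\end{corollary}

\begin{proof}
Let $f\colon S\to E$ be $1$-Lipschitz and put $K:=(D\log D)^{1/p-1/q}$. Implied constants may depend on the constant of Theorem \ref{thm:main}.

Fix $r>0$, and set $R:=3Dr$ and $U_r:=\{x: d(x,S)\le r\}$. Let $N$ and $N'$ be maximal $r$-separated and $R$-separated subsets of $S$, respectively. For $x\in U_r$ choose $s(x)\in N$ with $d(x,s(x))\le3r$. For $a\in N'$ put
\[
w_a(x):=\max\{0,\,2^{5D(3-d(x,a)/R)}-1\}.
\]
Each $x\in U_r$ lies within $2R$ of $N'$, so $\sum_a w_a(x)\ge2^{5D}-1$. At most $2^{5D}$ points of $N'$ lie within $4R$ of $x$. Let $x,y\in U_r$ with $d(x,y)\le r$. Then $\abs{w_a(x)-w_a(y)}\lesssim(w_a(x)+1)\,d(x,y)/r$, and this difference vanishes unless $d(x,a)\le4R$. Hence the functions $\psi_a:=w_a/\sum_b w_b$ satisfy
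\[
\sum_a\abs{\psi_a(x)-\psi_a(y)}\lesssim d(x,y)/r.
\]

The set $N\cap B(a,5R)$ has at most $2^{O(D\log D)}$ points. Let $F_a$ be the extension that Theorem \ref{thm:main} provides for the restriction of $f$ to this set, and let $F^r:=\sum_a\psi_aF_a$ on $U_r$. By \eqref{eq:close}, $\norm{F^r(x)-f(s(x))}\le9r$. For $d(x,y)\le r$ we write
\begin{equation}\label{eq:twoterm}
\begin{split}
F^r(x)-F^r(y)={}&\sum_a\psi_a(x)\big(F_a(x)-F_a(y)\big)\\
&+\sum_a\big(\psi_a(x)-\psi_a(y)\big)\big(F_a(y)-f(s(y))\big),
\end{split}
\end{equation}
which has norm $\lesssim Kd(x,y)$. For $d(x,y)>r$ we compare with $f(s(x))$ and $f(s(y))$. So $\Lip(F^r)\lesssim K$.

Finally, let $(\chi_j)_{j\in\mathbb Z}$ be a partition of unity on $(0,\infty)$ such that $\chi_j$ is supported in $[2^{j-1},2^{j+1}]$ and $\Lip(\chi_j)\lesssim2^{-j}$. For $x\notin S$ put
\[
F(x):=\sum_j\chi_j(d(x,S))\,F^{2^{j+2}}(x),
\]
and let $F:=f$ on $S$. Then $\norm{F(x)-f(s)}\lesssim d(x,s)$ for all $s\in S$. This takes care of the pairs with $4d(x,y)\ge\max\{d(x,S),d(y,S)\}$. For any other pair, only boundedly many indices $j$ contribute, and both points lie in each corresponding set $U_{2^{j+2}}$. Splitting the difference as in \eqref{eq:twoterm} gives $\norm{F(x)-F(y)}\lesssim Kd(x,y)$.
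\end{proof}

\section{Extensions to the vertices of a cube}\label{sec:cube}

The example below combines a cube argument, which goes back to \cite{JLS}, with Rosenthal's inequality \cite{Rosenthal}. The latter states that for $2\le q<\infty$ there is $R_q\ge1$ such that independent symmetric random variables satisfy
\begin{equation}\label{eq:ros}
\Big\lVert\sum_i\zeta_i\Big\rVert_q\le R_q\max\Big\{\Big(\sum_i\norm{\zeta_i}_q^q\Big)^{1/q},\Big(\sum_i\norm{\zeta_i}_2^2\Big)^{1/2}\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $\beta:=1/p-1/q$, $A':=R_qA$, $k:=\lfloor\log_2n\rfloor$ and $h:=\lfloor k/(16(A'+1)^2)\rfloor$. If $h=0$, a two-point set proves \eqref{eq:lower1}, so assume $h\ge1$. Let $V:=\{0,1\}^k\subset\ell_p$, and let $S\subset V$ be a maximal set whose points have mutual Hamming distance at least $h$.

Let $\zeta_1,\dots,\zeta_k$ be independent variables on a finite probability space, each equal to $h^{1/p}$ and to $-h^{1/p}$ with probability $1/(2h)$, and to $0$ otherwise. The corresponding $L_q$ space is isometric to a $1$-complemented subspace of $\ell_q$, so we may use it as the target. With $q'=q/(q-1)$, we have
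\[
\norm{\zeta_i}_q=h^\beta,\qquad\norm{\zeta_i}_2=a:=h^{\frac1p-\frac12},\qquad\norm{\zeta_i}_{q'}=a^2h^{-\beta}.
\]
Define $f(s):=\sum_is_i\zeta_i$ for $s\in S$. If $s,s'\in S$ have Hamming distance $j\ge h$, then \eqref{eq:ros} gives
\[
\norm{f(s)-f(s')}_q\le R_q\max\{h^\beta j^{1/q},\,aj^{1/2}\}\le R_q\,j^{1/p}.
\]
So $f/R_q$ is $1$-Lipschitz. It suffices to show that $L\ge h^\beta/2$ for every $L$-Lipschitz extension $F$ of $f$ to $V$ with $\norm{F(x)-f(s)}_q\le A'\norm{x-s}_p$ for all $x\in V$, $s\in S$.

Define $G\colon V\to\mathbb R^k$ by $G_i(x):=a^{-2}\,\E[F(x)\zeta_i]$. If $x$ and $y$ differ in one coordinate, H\"older's inequality gives
\begin{equation}\label{eq:edge}
\abs{G_i(x)-G_i(y)}\le Lh^{-\beta}.
\end{equation}
Each $x\in V$ has Hamming distance less than $h$ from some $s\in S$. By Bessel's inequality,
\[
\norm{G(x)-s}_2\le a^{-1}\norm{F(x)-f(s)}_2\le a^{-1}A'h^{1/p}=A'\sqrt h,
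\]
and so $\norm{G(x)-x}_2\le(A'+1)\sqrt h$.

Now let $x$ be uniform in $V$ and put $u_i:=x_i-\frac12$. Pairing $x$ with its $i$-th neighbour and using \eqref{eq:edge}, we get $\E[u_iG_i(x)]\le Lh^{-\beta}/4$. Therefore
\[
\frac k4=\E\langle u,x-G(x)\rangle+\E\langle u,G(x)\rangle\le\frac{\sqrt k}2(A'+1)\sqrt h+\frac{kL}{4h^\beta}\le\frac k8+\frac{kL}{4h^\beta}.
\]
Thus $L\ge h^\beta/2$, which proves \eqref{eq:lower1}.

For the last assertion, take $A:=\max\{1,(\log n)^{\gamma}\}$ with $\gamma:=\beta/(1+2\beta)$. An extension with $\Lip(F)\le A$ satisfies the hypothesis of \eqref{eq:lower1}, and then $\Lip(F)\gtrsim_q(\log n)^{\beta(1-2\gamma)}=(\log n)^\gamma$. Hence every extension has Lipschitz constant $\gtrsim_q(\log n)^\gamma$. Finally, $\gamma=(q-p)/(pq+2q-2p)$.
\end{proof}

\section{The energy of harmonic extensions}\label{sec:energy}

Let $V$ be a finite set and let $S\subset V$ with $2\le\abs S\le n$. Fix numbers $c_{ij}=c_{ji}>0$ for distinct $i,j\in V$, and put $c_{ii}:=0$ and $c_i:=\sum_jc_{ij}$. We call an ordered pair $(i,j)$ \emph{interior} if $i,j\notin S$, and a \emph{boundary pair} otherwise. Sums over these two classes are denoted by $\sum_{\mathrm{int}}$ and $\sum_{\mathrm{bd}}$.

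Let $(Z_t)$ be the random walk on $V$ with transition probabilities $c_{ij}/c_i$, and let $\tau:=\min\{t\ge1:Z_t\in S\}$. For $i\notin S$ put $H_i(s):=\PP_i(Z_\tau=s)$, and for $i\in S$ let $H_i$ be the point mass at $i$. For $s,s'\in S$ set
\[
w(s,s'):=c_s\,\PP_s(Z_\tau=s')=\sum_jc_{sj}H_j(s').
\]
By reversibility, $c_s\PP_s(Z_t=i,\ t<\tau)$ equals $c_i$ times the probability that the walk started at $i$ is in $S$ for the first time at time $t$, and is then at $s$. Summing over $t\ge0$, we obtain
\begin{equation}\label{eq:cycle}
c_s\,\E_s\#\{0\le t<\tau:Z_t=i,\ Z_{t+1}=j\}=H_i(s)\,c_{ij}.
\end{equation}

Let $B$ be a Banach space and let $g\colon S\times S\to B$ be antisymmetric, that is, $g(s,s')=-g(s',s)$. We define
\[
\Phi_g(i,j):=\sum_{s,s'\in S}H_i(s)H_j(s')\,g(s,s'),\qquad Q(g):=\sum_{s,s'\in S}w(s,s')\norm{g(s,s')}^2.
\]
The function $\Phi_g$ is again antisymmetric. In particular, $\Phi_g(i,i)=0$.

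\begin{lemma}\label{lem:energy}
We have
\[
\sum_{\mathrm{bd}}c_{ij}\norm{\Phi_g(i,j)}^2\le2\,Q(g)\quad\text{and}\quad\sum_{\mathrm{int}}c_{ij}\norm{\Phi_g(i,j)}^2\le\kappa_n(B)^2\,Q(g).
\]
\end{lemma}

\begin{proof}
For $s\in S$, convexity gives $\norm{\Phi_g(s,j)}^2\le\sum_{s'}H_j(s')\norm{g(s,s')}^2$. So the pairs $(i,j)$ with $i\in S$ contribute at most $Q(g)$. By antisymmetry, the same is true of the pairs with $j\in S$.

For the second estimate, put $G_s(i):=\sum_{s'}H_i(s')g(s,s')$. Then
\[
\Phi_g(i,j)=\Phi_g(i,j)-\Phi_g(i,i)=\sum_sH_i(s)\big(G_s(j)-G_s(i)\big).
\]
By convexity and \eqref{eq:cycle},
\begin{align*}
\sum_{\mathrm{int}}c_{ij}\norm{\Phi_g(i,j)}^2&\le\sum_s\sum_{\mathrm{int}}H_i(s)c_{ij}\norm{G_s(j)-G_s(i)}^2\\
&\le\sum_sc_s\,\E_s\sum_{1\le t<\tau}\norm{G_s(Z_{t+1})-G_s(Z_t)}^2.
\end{align*}
Under $\PP_s$ and for $t\ge1$, the variable $G_s(Z_{t\wedge\tau})$ is the conditional expectation of $g(s,Z_\tau)$ given the walk up to time $t$. The variable $g(s,Z_\tau)$ takes at most $n$ values. We apply \eqref{eq:kappa} and let $T\to\infty$. The last line is then at most $\kappa_n(B)^2\sum_sc_s\E_s\norm{g(s,Z_\tau)}^2=\kappa_n(B)^2Q(g)$.
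\end{proof}

\begin{lemma}\label{lem:pairing}
If $V$ is a subset of a Banach space $X$ and $g$ takes values in $X^*$, then
\[
\sum_{s,s'\in S}w(s,s')\langle g(s,s'),s'-s\rangle=\sum_{i,j\in V}c_{ij}\langle\Phi_g(i,j),j-i\rangle.
\]
\end{lemma}

\begin{proof}
The left side equals $\sum_sc_s\,\E_s\sum_{0\le t<\tau}\langle g(s,Z_\tau),Z_{t+1}-Z_t\rangle$. Conditionally on the walk up to time $t+1$, on the event $\{t<\tau,\ Z_{t+1}=j\}$, the point $Z_\tau$ has law $H_j$. Now apply \eqref{eq:cycle}.
\end{proof}

\section{An inequality for martingales with few terminal values}\label{sec:mart}

In this section we prove Theorem \ref{thm:mart}. We use one property of uniform convexity. By a theorem of Pisier \cite{Pisier}, if $E$ is $q$-uniformly convex with $q<\infty$, then there is $c\ge1$, depending only on $q$ and the convexity constant, such that every $E$-valued martingale satisfies
\begin{equation}\label{eq:pisier}
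\E\sum_{t=1}^T\norm{M_t-M_{t-1}}^q\le c^q\,\E\norm{M_T}^q.
\end{equation}
This settles the case $q=2$, so we assume $q>2$ from now on.

We first treat bounded variables. Let $Y$ be a set of at most $n$ points in the unit ball of $E$. For a probability measure $\mu$ on $Y$, let $b(\mu)$ be its barycenter. We consider martingales $\mu_0,\dots,\mu_T$ of probability measures on $Y$, defined on a finite probability space with filtration $(\cF_t)$.

For partitions $\cP,\cP'$ of $Y$ we write $h_\mu(\cP)$ for the Shannon entropy and $h_\mu(\cP\mid\cP')$ for the conditional entropy, using natural logarithms. A \emph{partition process} is a sequence of partitions $\cP_0,\dots,\cP_T$ of $Y$ such that $\cP_t$ is $\cF_t$-measurable and refines $\cP_{t-1}$, where $\cP_{-1}:=\{Y\}$. Its \emph{cost} is
\[
I(\cP):=\E\sum_{t=0}^Th_{\mu_t}(\cP_t\mid\cP_{t-1}).
\]
A partition is \emph{$\delta$-flat} for $\mu$ if $\Var_{\mu(\cdot\mid A)}(\varphi)\le\delta^2$ for every cell $A$ of positive measure and every $\varphi$ in the unit ball of $E^*$.

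The first lemma says that flatness can be maintained at a cost that depends on neither $n$ nor $T$.

\begin{lemma}\label{lem:flat}
Let $q<\infty$ and $\delta>0$. There is a partition process such that $\cP_t$ is $\delta$-flat for $\mu_t$ for every $t$, and $I(\cP)\le4(2c/\delta)^q$.
\end{lemma}

\begin{proof}
We obtain $\cP_t$ from $\cP_{t-1}$ by successive splittings. Suppose that a cell $A$ and a functional $\varphi$ violate flatness for $\mu_t$. Let $\nu:=\mu_t(\cdot\mid A)$ and $\psi:=\varphi-\varphi(b(\nu))$. Then $\eta:=\norm{\psi}_{L_q(\nu)}\ge\norm\psi_{L_2(\nu)}>\delta$. We split $A$ according to the value of $k:=\lfloor2\psi/\delta\rfloor$. This value is not constant on $A$, so the procedure stops after fewer than $n$ splittings.

Comparing with the probability weights $2^{-\abs k}/3$ on $\mathbb Z$, we see that the entropy of $k$ under $\nu$ is at most
\[
\log3+\log2\int\abs k\,d\nu\le\log3+\Big(\frac{2\eta}\delta+1\Big)\log2\le4\Big(\frac\eta\delta\Big)^q.
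\]
Let $b'(y)$ be the barycenter of $\nu$ conditioned on the new cell that contains $y$. Then $\abs{\varphi(b'(y)-b(\nu))-\psi(y)}\le\delta/2$ almost everywhere. Hence
\[
\Big(\int\norm{b'(y)-b(\nu)}^q\,d\nu(y)\Big)^{1/q}\ge\eta-\frac\delta2\ge\frac\eta2.
\]
Thus the entropy of $k$ is at most $4(2/\delta)^q\int\norm{b'-b(\nu)}^q\,d\nu$.

Now draw a point $\xi$ from $\mu_T$. Pad the procedure with trivial splittings, so that there are exactly $n$ of them at each time. Before and after each splitting at time $t$, take the conditional expectation of $\xi$ given $\cF_t$ and the current cell of $\xi$. These $\sigma$-algebras increase, so we obtain a single martingale in the unit ball of $E$. Its increments at the splittings are the vectors $b'(\xi)-b(\nu)$ above. By the chain rule for entropy, $I(\cP)$ is at most $4(2/\delta)^q$ times the expected sum of the $q$-th powers of their norms. The lemma follows from \eqref{eq:pisier}.
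\end{proof}

We call the step $t$ \emph{fair} if there is an $\cF_{t-1}$-measurable function $\theta_t\colon Y\to[-1,1]$ such that, given $\cF_{t-1}$, the measure $\mu_t$ equals $(1+\theta_t)\mu_{t-1}$ or $(1-\theta_t)\mu_{t-1}$, each with probability $1/2$. Necessarily $\int\theta_t\,d\mu_{t-1}=0$.

\begin{lemma}\label{lem:info}
Let $\cQ$ be a partition process. For a fair step $t$, let $\bar\theta_t$ be the conditional expectation of $\theta_t$ given $\cQ_{t-1}$, with respect to $\mu_{t-1}$. Then
\[
\E\sum_{t\ \mathrm{fair}}\norm{\bar\theta_t}_{L_2(\mu_{t-1})}^2\le2\,I(\cQ).
\]
\end{lemma}

\begin{proof}
Put $D_t:=h_{\mu_{t-1}}(\cQ_{t-1})-\E[h_{\mu_t}(\cQ_{t-1})\mid\cF_{t-1}]$. By concavity of entropy, $D_t\ge0$. Since $h_{\mu_t}(\cQ_t)=h_{\mu_t}(\cQ_{t-1})+h_{\mu_t}(\cQ_t\mid\cQ_{t-1})$, telescoping gives
\[
\E\sum_{t=1}^TD_t=I(\cQ)-\E h_{\mu_T}(\cQ_T)\le I(\cQ).
\]
For a fair step,
\[
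D_t=\int\frac{(1+\bar\theta_t)\log(1+\bar\theta_t)+(1-\bar\theta_t)\log(1-\bar\theta_t)}2\,d\mu_{t-1}\ge\frac12\int\bar\theta_t^2\,d\mu_{t-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bounded}
Every martingale $(\mu_t)$ as above satisfies
\[
\E\sum_{t=1}^T\norm{b(\mu_t)-b(\mu_{t-1})}^2\le K^2,\qquad K:=C(\log n)^{\frac12-\frac1q},
\]
where $C$ depends only on $q$ and $c$, and is absolute if $q=\infty$.
\end{proposition}

\begin{proof}
We first reduce to fair steps. Replace each step by two. In the first, draw two independent outcomes of the original step, with measures $\mu'$ and $\mu''$, and move to $(\mu'+\mu'')/2$. In the second, choose one of the two outcomes by a fair coin and continue from it. The result is again a martingale, and at even times it has the law of the original one. The second step is fair, and its increment has norm $\norm{b(\mu')-b(\mu'')}/2$. By Jensen's inequality, the mean square of this norm is at least a quarter of that of the original increment. So it suffices to bound
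\[
\Sigma:=\Big(\E\sum_{t\ \mathrm{fair}}\norm{b(\mu_t)-b(\mu_{t-1})}^2\Big)^{1/2}
\]
for an arbitrary martingale.

If $q<\infty$, let $J\ge0$ be the least integer with $(2^Jc)^q\ge\log n$. If $q=\infty$, let $J:=0$. For $1\le j\le J$, let $\cP^j$ be the process of Lemma \ref{lem:flat} with $\delta=2^{-j}$, and let $\cQ^j_t$ be the common refinement of $\cP^1_t,\dots,\cP^j_t$. Let $\cQ^0_t:=\{Y\}$, and let $\cQ^{J+1}_t$ be the partition into points. Conditional entropy is subadditive and decreases under further conditioning. Hence
\begin{equation}\label{eq:costs}
\begin{gathered}
I(\cQ^j)\le\sum_{i=1}^jI(\cP^i)\le8(2^{j+1}c)^q\quad(1\le j\le J),\\
I(\cQ^{J+1})\le\log n.
\end{gathered}
\end{equation}

Fix a fair step $t$ and an atom of $\cF_{t-1}$, and write $\mu:=\mu_{t-1}$. Let $\Pi_j$ denote conditional expectation given $\cQ^j_{t-1}$, with respect to $\mu$. Then $\Pi_0\theta_t=0$ and $\Pi_{J+1}\theta_t=\theta_t$. For every $\varphi$ in the unit ball of $E^*$ we have $\norm{\varphi-\Pi_j\varphi}_{L_2(\mu)}\le2^{-j}$ for $0\le j\le J$, because $\cQ^j_{t-1}$ refines a $2^{-j}$-flat partition. Consequently,
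\begin{align*}
\Big\lvert\int\theta_t\varphi\,d\mu\Big\rvert&=\Big\lvert\sum_{j=0}^J\int(\Pi_{j+1}\theta_t-\Pi_j\theta_t)(\varphi-\Pi_j\varphi)\,d\mu\Big\rvert\\
&\le\sum_{j=0}^J2^{-j}\norm{\Pi_{j+1}\theta_t}_{L_2(\mu)}.
\end{align*}
The supremum of the left side over $\varphi$ is $\norm{b(\mu_t)-b(\mu_{t-1})}$. Minkowski's inequality, Lemma \ref{lem:info} and \eqref{eq:costs} now yield
\[
\Sigma\le\sum_{j=0}^J2^{-j}\sqrt{2I(\cQ^{j+1})}\le4\sum_{j=0}^{J-1}2^{-j}(2^{j+2}c)^{q/2}+2^{-J}\sqrt{2\log n}.
\]
For $q=\infty$ this is the claim. For $q<\infty$, the last term is at most $\sqrt2\,c\,(\log n)^{1/2-1/q}$. The sum before it is empty if $J=0$. Otherwise it is geometric with ratio $2^{q/2-1}>1$, and $(2^{J-1}c)^q<\log n$. So it is
\[
\lesssim_qc\,(2^{J-1}c)^{q/2-1}\le c\,(\log n)^{1/2-1/q}.\qedhere
\]
\end{proof}

A change of measure removes the boundedness assumption.

\begin{proof}[Proof of Theorem \ref{thm:mart}]
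Let $\xi$ and $(M_t)$ be as in \eqref{eq:kappa}. Put $\rho:=\norm\xi$; we may assume $\E\rho>0$. Let $u:=\xi/\rho$, with $u:=0$ where $\rho=0$. Then $u$ takes at most $n$ values, all in the unit ball. Let $\widetilde\E$ denote expectation with respect to the probability measure with density $\rho/\E\rho$, and put
\[
R_t:=\E[\rho\mid\cF_t],\qquad U_t:=\widetilde\E[u\mid\cF_t],
\]
where $U_t:=0$ if $R_t=0$. Then $M_t=R_tU_t$ and $\norm{U_t}\le1$, so
\[
\norm{M_t-M_{t-1}}\le\abs{R_t-R_{t-1}}+\min\{R_t,R_{t-1}\}\norm{U_t-U_{t-1}}.
\]
By orthogonality, $\E\sum_t\abs{R_t-R_{t-1}}^2\le\E\rho^2$.

For the other term, let $R^*_t:=\max_{i\le t}R_i$ and $R^*_{-1}:=0$. We apply Proposition \ref{prop:bounded} on each atom of $\cF_i$ to the conditional laws of $u$ under the new measure. It gives $\widetilde\E[\sum_{t>i}\norm{U_t-U_{t-1}}^2\mid\cF_i]\le K^2$. Therefore
\begin{align*}
\E\sum_tR_tR_{t-1}\norm{U_t-U_{t-1}}^2&\le\E\rho\cdot\widetilde\E\sum_tR^*_{t-1}\norm{U_t-U_{t-1}}^2\\
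&=\E\rho\cdot\widetilde\E\sum_{i\ge0}(R^*_i-R^*_{i-1})\sum_{t>i}\norm{U_t-U_{t-1}}^2\\
&\le K^2\,\E[\rho R^*_T]\le2K^2\,\E\rho^2.
\end{align*}
The last step uses the Cauchy--Schwarz inequality and Doob's maximal inequality. Altogether, $\kappa_n(E)^2\le2+4K^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every metric space embeds isometrically into a Banach space, so we may assume that $X$ is a Banach space also when $p=1$. We may further assume $\abs S\ge2$. Put
\[
\sigma:=\max\{1,\kappa_n(X^*)\},\qquad\kappa:=\max\{1,\kappa_n(E)\}.
\]
We shall find an extension $F\colon X\to\conv(f(S))$ that satisfies \eqref{eq:close} and $\Lip(F)\le3\sigma\kappa$. This proves \eqref{eq:product}. The dual $X^*$ is $p'$-uniformly convex, where $1/p+1/p'=1$, cf.\ \cite{BCL}. So Theorem \ref{thm:mart} gives
\[
\sigma\kappa\le C(\log n)^{\frac12-\frac1{p'}}(\log n)^{\frac12-\frac1q}=C(\log n)^{\frac1p-\frac1q},
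\]
which yields \eqref{eq:main}. The bound for $e^n(X,E)$ then follows from \eqref{eq:MN}.

The set $\conv(f(S))$ is compact. By Tychonoff's theorem, it suffices to construct $F$ on a finite set $V$ with $S\subset V\subset X$. We use the terminology of Section \ref{sec:energy} and write $d_{ij}:=\norm{i-j}$. We need
\[
\norm{F(i)-F(j)}^2\le
\begin{cases}
9\,d_{ij}^2&\text{for boundary pairs},\\
9\,\sigma^2\kappa^2d_{ij}^2&\text{for interior pairs}.
\end{cases}
\]
These are finitely many continuous convex constraints on the compact convex set of extensions $V\to\conv(f(S))$. By the minimax theorem and continuity, it is enough to prove the following. For all weights $\lambda_{ij}=\lambda_{ji}>0$, $i\ne j$, there is an extension $F$ in this set with
\begin{equation}\label{eq:goal}
\sum_{\mathrm{bd}}\lambda_{ij}\norm{F(i)-F(j)}^2+\frac1{\sigma^2\kappa^2}\sum_{\mathrm{int}}\lambda_{ij}\norm{F(i)-F(j)}^2\le9W,
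\end{equation}
where $W:=\sum_{i\neq j}\lambda_{ij}d_{ij}^2$.

Let $c_{ij}:=\lambda_{ij}$ for boundary pairs and $c_{ij}:=\lambda_{ij}/\sigma^2$ for interior pairs. With the notation of Section \ref{sec:energy}, let
\[
F(i):=\sum_{s\in S}H_i(s)f(s),\qquad Q:=\sum_{s,s'\in S}w(s,s')\norm{s-s'}^2.
\]
The map $F$ extends $f$ and takes values in $\conv(f(S))$.

We first apply Lemma \ref{lem:energy} to $g(s,s'):=f(s')-f(s)$. Here $\Phi_g(i,j)=F(j)-F(i)$, and $Q(g)\le Q$ because $f$ is $1$-Lipschitz. So the left side of \eqref{eq:goal} equals
\[
\sum_{\mathrm{bd}}c_{ij}\norm{\Phi_g(i,j)}^2+\frac1{\kappa^2}\sum_{\mathrm{int}}c_{ij}\norm{\Phi_g(i,j)}^2\le3Q.
\]

It remains to show that $Q\le3W$. By the Hahn--Banach theorem there is an antisymmetric map $g^*\colon S\times S\to X^*$ with
\[
\norm{g^*(s,s')}=\norm{s-s'}\quad\text{and}\quad\langle g^*(s,s'),s'-s\rangle=\norm{s-s'}^2.
\]
Then $Q(g^*)=Q$. We combine Lemma \ref{lem:pairing}, the Cauchy--Schwarz inequality and Lemma \ref{lem:energy} for $B=X^*$:
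\begin{align*}
Q&\le\sum_{i,j}c_{ij}\norm{\Phi_{g^*}(i,j)}\,d_{ij}\\
&\le\Big(\sum_{\mathrm{bd}}c_{ij}\norm{\Phi_{g^*}(i,j)}^2+\frac1{\sigma^2}\sum_{\mathrm{int}}c_{ij}\norm{\Phi_{g^*}(i,j)}^2\Big)^{1/2}\sqrt W\le\sqrt{3QW}.
\end{align*}
Hence $Q\le3W$, and \eqref{eq:goal} follows.
\end{proof}

\end{document}
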